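\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{contract}[theorem]{Contract}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ba}{\bar a}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathbb E}

\title{Bank monitoring incentives: the whole parameter range\\ and the optimal use of shirking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the principal/agent model of Pag\`es and Possama\"i, in which investors contract with an impatient bank that privately monitors a pool of defaultable loans. Their main theorem gives the best contract among those that enforce monitoring at all times, under two conditions on the unknown value functions. We solve this problem for all values of the parameters, and prove that under default contagion the incentive constraint always binds. We then drop the restriction to permanent monitoring. We characterize the unrestricted value for all parameters, construct an optimal contract under an explicit inequality on the primitives, and show that in general no optimal contract exists. Finally, under the standing assumptions of the model, permanent monitoring of three or more loans is never optimal if shirking at most doubles the default rate. For independent loans we give a closed-form criterion for its optimality.
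\end{abstract}

\section{Introduction}

Since the work of DeMarzo and Fishman \cite{DF} and Sannikov \cite{San}, dynamic moral hazard problems have usually been solved by taking the agent's continuation utility as a state variable. When the agent's task is to prevent rare losses, as in Biais et al.\ \cite{BMRV}, this utility must fall by a minimum amount at each loss, and assets are liquidated when too little of it is left. Pag\`es \cite{Pag} applied this idea to a bank monitoring a pool of loans subject to contagion. Pag\`es and Possama\"i \cite{PP} gave a rigorous solution, which is also the starting point of the adverse selection model of Hern\'andez Santib\'a\~nez, Possama\"i and Zhou \cite{HPZ}.

The main theorem of \cite{PP} is restricted in two ways. First, besides three economic assumptions, it needs two inequalities on the value functions themselves, recalled in \eqref{PP1} and \eqref{PP2} below. Both can fail under those assumptions. Second, it compares only contracts under which the bank monitors every loan at all times, although the investors' problem allows them to recommend any incentive-compatible behavior. We call the restricted problem (M) and the unrestricted one (U). Our results are the following.

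\begin{itemize}
\item Problem (M) is solved with no assumption at all (Theorem \ref{thm:main}). Under contagion the incentive constraint always binds, so that \eqref{PP2} can be deleted from the theorem of \cite{PP}. When \eqref{PP1} fails, the pool is liquidated at the next default (Theorem \ref{thm:bind} and Corollary \ref{cor:PP}). Without contagion the constraint may be slack.
\item The value of (U) is characterized for all parameters (Theorem \ref{thm:value}). An optimal contract is constructed under Assumption \ref{ass:S} (Theorem \ref{thm:main}), which holds in the numerical example of \cite{PP}. Some assumption is needed, since (U) may have no solution (Example \ref{ex:none}).
\item Under the standing assumptions of \cite{PP}, with an impatient bank and at least three loans, their contract is strictly suboptimal in (U) whenever shirking at most doubles the default rate. This includes their numerical example. For independent loans we determine exactly when that contract is optimal (Theorem \ref{thm:when}).
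\end{itemize}

When Assumption \ref{ass:S} fails, we obtain the value of (U) but in general no contract. We also leave open whether the set of states in which the bank shirks is an interval.

The incentive condition, the linear differential equation \eqref{lin} and its free boundary come from \cite{Pag,PP}, which build on \cite{San,BMRV}. Contracts under which the bank shirks, and the lower bound $c_j$ on its utility, appear in the analysis of adverse selection in \cite{HPZ}. The idea that a suspension of effort can replace termination is also known: see Zhu \cite{Zhu} for Brownian output and Cao, Sun and Tian \cite{CST} for Poisson arrivals. Those two models are stationary, whereas here each default changes the problem. Our main tools are comparisons between the value functions of successive pool sizes.

Section \ref{sec:model} describes the model. Section \ref{sec:opt} solves the Hamilton--Jacobi--Bellman (HJB) equations, proves the verification theorems and gives examples. Section \ref{sec:when} compares the two problems. The construction of the solution to the HJB equations is in the Appendix.

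\section{The model}\label{sec:model}

\subsection{Notations and preliminaries}

The model is that of \cite{Pag,PP}. Both parties are risk neutral. Investors do not discount, and the bank discounts at rate $r\ge0$. The pool starts with $I$ identical loans, each paying $\mu>0$ per unit time until it defaults. When $j$ loans are left, the bank privately chooses the number $k\in\{0,\dots,j\}$ of loans it does not monitor. It then earns a private benefit at rate $Bk$, and defaults arrive with intensity $\alpha_j(j+\eps k)$. The constants $B,\eps,\alpha_1,\dots,\alpha_I$ are positive. We set
\[
m=\frac{\mu\eps}{B},\quad \ba=1+\eps,\quad \lambda_j=j\alpha_j,\quad \rho_j=\frac r{\lambda_j},\quad b_j=\frac{B}{\eps\alpha_j},\quad c_j=\frac{\eps b_j}{\rho_j+\ba},\quad \Gamma_j=\sum_{i\le j}b_i .
\]
Let $\bar\alpha_j$ be the harmonic mean of $\alpha_1,\dots,\alpha_j$. Then $c_j<b_j$ and $\rho_j\Gamma_j=b_j\,r/\bar\alpha_j$.

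\subsection{Description of the contracts}

Let $N$ count the defaults. At each default the pool is maintained with a predictable probability $\theta_t$ and is otherwise liquidated. Let $\tau$ be the time of liquidation or of the last default. The filtration is generated by the defaults and the liquidation. A predictable shirking process $k$ induces a probability $\mathbb P^k$, which is equivalent to $\mathbb P^0$ and has density at most $\ba^I$ (see \cite{Bre}).

A contract $(D,\theta,k)$ consists of $\theta$, a recommendation $k$, and cumulative transfers $D$ to the bank. The process $D$ is adapted, right-continuous and non-decreasing, with $D_{0-}=0$ and $\E^0[D_\tau]<\infty$. The bank and the investors receive, respectively,
\[
\E^k\Big[\int_{[0,\tau]}e^{-rt}(dD_t+Bk_t\,dt)\Big]\qquad\text{and}\qquad \E^k\Big[\int_0^\tau\mu(I-N_t)\,dt-D_\tau\Big].
\]
The contract is \emph{incentive-compatible} if $k$ maximizes the first quantity. We allow a transfer at $\tau$, but the optimal contracts constructed below make none.

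For a pool of initial size $j$, let $v_j(u)$ be the supremum of the investors' payoff over incentive-compatible contracts that give the bank exactly $u$. In problem (M) we require $k\equiv0$, and in problem (U) we do not. We treat both at once, and write $v_j^M$ and $v_j^U$ when comparing them. If the bank has reservation utility $R$, the investors' value is $\sup_{u\ge R}v_I(u)$.

\subsection{Economic assumptions}

None of the following assumptions is in force unless it is mentioned.

\begin{assumption}[Contagion]\label{ass:C}
$\alpha_j\le\alpha_{j-1}$ for $2\le j\le I$.
\end{assumption}

\begin{assumption}[Efficiency of monitoring]\label{ass:E}
$r/\bar\alpha_j\le\frac{\eps}{1+\eps}(m-1)$ for $j\le I$.
\end{assumption}

These are standing assumptions in \cite{PP}. The third one, $\mu\ge\bar\alpha_I$, plays no role here. The main theorem of \cite{PP} also requires, for $2\le j\le I$,
\begin{align}
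\rho_j-1&\le v^M_{j-1}(b_{j-1})/b_{j-1},\label{PP1}\\
\big((v^M_{j-1})'(b_{j-1}+)\big)^+\,b_{j-1}/v^M_{j-1}(b_{j-1})&\le\psi_1(\rho_j),\label{PP2}
\end{align}
where $\psi_1$ is an explicit function that decreases from $1$ to $1/2$ on $[0,\infty)$. To construct an optimal contract in (U), we use a strengthening of Assumption \ref{ass:E}.

\begin{assumption}\label{ass:S}
$r>0$, and $1+r/\bar\alpha_j<\frac{\eps}{1+\eps}\,m$ for $j\le I$.
\end{assumption}

For one loan, this says that investors would rather pay for monitoring than leave the bank unpaid and shirking.

\section{Optimal contracting}\label{sec:opt}

\subsection{Incentive compatibility and limited liability}

A \emph{stage} is a period during which the size $j$ of the pool is constant. Fix a stage and the history up to its beginning. We drop the index $j$ when no confusion can arise, and measure the elapsed time $t$ in units of $1/\lambda_j$. Until the next default, $D$, $\theta$ and $k$ are deterministic functions of $t$. Put $a_t=1+\eps k_t/j$ and $A_t=\int_0^ta_s\,ds$. In these units the default intensity is $a_t$, the cash flow is $mb$, and the private benefit is $(a_t-1)b$.

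Let $z_t$ and $y_t$ be the expected payoffs of the bank and the investors from the next default onwards, given that it occurs at $t$, before the liquidation lottery is drawn. Let $u_t$ be the bank's continuation utility if there is no default by $t$. The utility $u_{0-}$ at the start of the stage includes any initial transfer. Then $u,z\ge0$, and conditioning on the default time gives
\begin{equation}\label{PK}
du_t=g(u_t,a_t,z_t)\,dt-dD_t,\qquad g(u,a,z):=\rho u+b+a(u-b-z).
\end{equation}
The investors' payoff from the start of the stage is
\begin{equation}\label{Y}
Y=\int_{[0,\infty)}e^{-A_t}\big[(mb+a_ty_t)\,dt-dD_t\big].
\end{equation}

In (U), let $\C_j(u)$ be the set of pairs $(a,z)$ with $a\in\{1+\eps k/j:k=0,\dots,j\}$ and $z\ge0$ such that
\[
a=1\ \text{ if }z<u-b,\qquad a=\ba\ \text{ if }z>u-b .
\]
In (M), keep only the pairs with $a=1$. The next statement is the incentive condition of \cite{San,PP} in this notation.

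\begin{proposition}\label{prop:IC}
A contract is incentive-compatible if and only if, almost surely in every stage, $(a_t,z_t)\in\C_j(u_t)$ for almost every $t$.
\end{proposition}

\begin{proof}
Suppose that the bank uses $a'$ on $[0,T]$ in one stage, and otherwise follows the recommendation. Differentiating $e^{-\rho t-A'_t}u_t$ with \eqref{PK}, we find that its payoff is
\[
u_{0-}+\int_0^Te^{-\rho t-A'_t}(a'_t-a_t)(b+z_t-u_t)\,dt .
\]
If the condition fails, the pointwise maximizer $a'$ is a profitable deviation. If it holds, the integrand is non-positive for every $a'$. As $u_T\ge0$, letting $T\to\infty$ shows that no deviation within the stage is profitable. Induction on $j$ concludes the proof.
\end{proof}

In (M) it follows that $u_t\ge b$. In (U), every $(a,z)\in\C_j(u)$ satisfies
\[
g(u,a,z)\le g(u,\ba,z)=(\rho+\ba)(u-c)-\ba z .
\]
Hence $e^{-(\rho+\ba)t}(u_t-c)$ is non-increasing, and $u\ge0$ forces $u_t\ge c$. Once $u$ reaches $c$ it stays there, with $a=\ba$, $z=0$ and no transfers.

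Set $e_j=b_j$ in (M) and $e_j=c_j$ in (U). Every utility $u\ge e_j$ is feasible. Indeed, the investors can pay $u-e_j$ at once and liquidate at the first default, paying the fee $(1+\rho)b$ until then in (M) and nothing in (U). So $v_j$ is defined on $[e_j,\infty)$.

The value of delivering $z\ge0$ to the bank after a default that leaves $j$ loans is
\begin{equation}\label{V}
V_j(z):=\sup\big\{\theta\,(v_j(x)+x):\ \theta\in[0,1],\ x\ge e_j,\ \theta x\le z\big\}-z,\qquad V_0(z):=-z .
\end{equation}
Here the pool is maintained with probability $\theta$ and promised utility $x$, and $z-\theta x$ is paid in cash. Since a non-negative concave function on $[0,\infty)$ is non-decreasing, we have
\begin{equation}\label{env}
\bar V\text{ concave on }[0,\infty),\quad \bar V\ge-\id,\quad \bar V\ge v_j\text{ on }[e_j,\infty)\quad\Longrightarrow\quad \bar V\ge V_j .
\end{equation}

\subsection{Single loan: monitoring or waiting}\label{sec:one}

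Let $j=1$ and $s:=m-1-\rho_1$. The constant fee $(1+\rho_1)b_1$ induces monitoring. It gives $b_1$ to the bank and $sb_1$ to the investors, and is optimal in (M) by \cite{PP}.

To deliver $u\in[c_1,b_1)$, the investors can pay nothing and let the bank shirk until $u_t$ reaches $b_1$, and then start the fee. By \eqref{PK} and \eqref{Y}, this incentive-compatible contract gives them
\begin{equation}\label{phi}
\varphi(u)=\frac{mb_1}{\ba}+\Big(s-\frac m{\ba}\Big)b_1\Big(\frac{u-c_1}{b_1-c_1}\Big)^{\ba/(\ba+\rho_1)},\qquad \varphi'(b_1-)=\frac{\ba s-m}{1+\rho_1}.
\end{equation}
Delivering the same utility by stochastic liquidation gives them $su$. Thus waiting is strictly better just below $b_1$ if $\varphi'(b_1-)<s$, that is, if
\begin{equation}\label{crit}
(\eps-\rho_1)\,s<m .
\end{equation}

\subsection{Reduction to a stochastic control problem and HJB equations}

Define
\[
L_j(u,v,q;a,z):=q\,g(u,a,z)+mb_j+a\big(V_{j-1}(z)-v\big).
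\]
Let $\mathcal D_j=[b_j,\infty)$ in (M) and $\mathcal D_j=(c_j,\infty)$ in (U).

\begin{definition}
A function $f$ on $[e_j,\infty)$ is a \emph{supersolution at size $j$} if $f+\id$ is non-decreasing, $f$ is locally Lipschitz on $\mathcal D_j$, and for almost every $u$
\begin{equation}\label{HJB}
L_j\big(u,f(u),f'(u);a,z\big)\le0\qquad\text{for all }(a,z)\in\C_j(u).
\end{equation}
In (U) we also require $f(c_j)\ge mb_j/\ba$.
\end{definition}

Since $L_j$ is affine in $a$, it suffices to check \eqref{HJB} for $a\in\{1,\ba\}$. If $V_{j-1}$ is continuous, we can and do define $f'\ge-1$ on the exceptional null set so that \eqref{HJB} holds at every $u\in\mathcal D_j$. To do so, take a limit of $f'(u_n)$ along non-exceptional points $u_n\downarrow u$, and note that $(a,z+u_n-u)\in\C_j(u_n)$ whenever $(a,z)\in\C_j(u)$.

\subsubsection{A candidate solution}

We proceed by induction on $j$, under the following hypothesis. It holds for $j=1$ with $\gamma_0=\Gamma_0=0$.
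\begin{quote}
(H$_{j-1}$) The function $V_{j-1}$ is concave and Lipschitz, and $V_{j-1}(0)=0$. The function $V_{j-1}+\id$ is non-decreasing, and is constant on $[\gamma_{j-1},\infty)$, where $\gamma_{j-1}\le\Gamma_{j-1}$.
\end{quote}
Holding the utility of a monitoring bank at $u\ge b_j$ until the next default gives the investors
\[
\sigma_j(u):=(m-1)b_j-\rho_ju+V_{j-1}(u-b_j).
\]
Let $\gamma_j$ be the smallest maximizer of $\sigma_j+\id$ on $[b_j,\infty)$. Then $\gamma_j\le b_j+\gamma_{j-1}\le\Gamma_j$. As in \cite{PP}, define $\tilde v_j(u)=\sigma_j(\gamma_j)+\gamma_j-u$ for $u\ge\gamma_j$, and extend it continuously to $[b_j,\gamma_j]$ by solving
\begin{equation}\label{lin}
(\rho_ju+b_j)\tilde v_j'(u)+mb_j+V_{j-1}(u-b_j)-\tilde v_j(u)=0 .
\end{equation}
Put $\hat u_j=\inf\{u\ge b_j:\tilde v_j'(u)\le0\}$, so that $b_j\le\hat u_j\le\gamma_j$. Our candidate $f_j$ equals $\tilde v_j$ on $[\hat u_j,\infty)$. Below $\hat u_j$ it is obtained by solving backwards the scalar equation
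\begin{equation}\label{ODE}
f_j'(u)=\Phi_j(u,f_j(u)),\qquad \Phi_j(u,v):=\min_{\substack{(a,z)\in\C_j(u)\\ g(u,a,z)>0}}\frac{a\big(v-V_{j-1}(z)\big)-mb_j}{g(u,a,z)} .
\end{equation}

\subsubsection{Solving the HJB equations}

\begin{proposition}\label{prop:HJB}
Assume {\rm(H$_{j-1}$)}, and in {\rm(U)} assume also Assumption \ref{ass:S}.
\begin{itemize}
\item[\rm(i)] The function $f_j$ is well defined, continuous and concave on $[e_j,\infty)$, with a maximum at $\hat u_j$. It is $C^1$ on $[b_j,\infty)$. In {\rm(U)} it is also $C^1$ on $(c_j,b_j)$, and $f_j(c_j)=mb_j/\ba$.
\item[\rm(ii)] The function $f_j$ is a supersolution at size $j$, and \eqref{ODE} holds for all $u\le\gamma_j$ in $\mathcal D_j$, with the right derivative at $b_j$.
\item[\rm(iii)] On this set there is a Borel minimizer $(a_j(u),z_j(u))$ in \eqref{ODE}, with $a_j\in\{1,\ba\}$ and $z_j\le\gamma_{j-1}$, whose drift $g$ is locally bounded away from zero. It equals $(1,u-b_j)$ on $[\hat u_j,\gamma_j]$.
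\end{itemize}
\end{proposition}

The proof is in the Appendix. If $f_j(\gamma_j)+\gamma_j>0$, let $\ell_j\le\gamma_j$ be the smallest maximizer of $f_j(u)/u$ on $[e_j,\infty)$. Otherwise, and for $j=0$, put $\ell_j=\infty$. In (U), put $(a_j,z_j)(c_j)=(\ba,0)$.

\begin{contract}\label{contract}
Let the pool have size $j$ and the bank's utility be $u$.
\begin{itemize}
\item[(i)] If $u>\gamma_j$, which can happen only at time $0$, the bank receives $u-\gamma_j$ at once.
\item[(ii)] If $u<\gamma_j$, it receives nothing. It monitors all loans if $a_j(u)=1$ and none if $a_j(u)=\ba$. Its utility has drift $g(u,a_j(u),z_j(u))$.
\item[(iii)] If $u=\gamma_j$, it monitors all loans and receives the fee $r\gamma_j+\lambda_jb_j$ per unit of calendar time. Its utility stays at $\gamma_j$.
\item[(iv)] At a default, the pool is maintained with probability $\min\{1,z_j(u)/\ell_{j-1}\}$. If it is maintained, the bank's utility becomes $\max\{z_j(u),\ell_{j-1}\}$.
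\end{itemize}
\end{contract}

The path in (ii) is constant if $u=c_j$. Otherwise it is obtained by inverting $u\mapsto\int du/g$.

\subsection{The verification theorems}

\begin{theorem}\label{thm:value}
In both problems, for all parameters and all $j\le I$, the function $V_j$ is Lipschitz and $v_j$ is the smallest supersolution at size $j$.
\end{theorem}

\begin{proof}
The function $v_j+\id$ is non-decreasing, because lump sums can be paid. It is bounded above by the largest expected sum of cash flows and private benefits. By \eqref{V}, the function $W=V_j+\id$ is non-negative and non-decreasing, and $W(z)/z$ is bounded and non-increasing. Hence $V_j$ is Lipschitz and $V_j(0)=0$.

\medskip\noindent\emph{Step 1: $v_j$ is a supersolution.}
Fix $(a,z)$, and let $\dot x_s=g(x_s,a,z)$ with $x_0=u$. Suppose that $x_s\in\mathcal D_j$ and $(a,z)\in\C_j(x_s)$ on $[0,t]$. Consider the contract that recommends $a$ and pays nothing up to time $t$. After a default in $[0,t]$ it delivers $z$ almost optimally, and if there is none it delivers $x_t$ almost optimally. It is incentive-compatible by Proposition \ref{prop:IC}, so
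\begin{equation}\label{DPP}
v_j(u)\ge(1-e^{-at})\big(mb/a+V_{j-1}(z)\big)+e^{-at}v_j(x_t).
\end{equation}
Take $z=0$, with $a=1$ above $b$ and $a=\ba$ below $b$. The drift is then locally bounded away from zero on $\mathcal D_j$, so \eqref{DPP} bounds the difference quotients of $v_j$ locally from above. They are at least $-1$, and so $v_j$ is locally Lipschitz.

At an interior point of differentiability, letting $t\downarrow0$ in \eqref{DPP} gives \eqref{HJB} for $z\ne u-b$. For $u>b$, the case $z=u-b$ follows by continuity in $z$. In (U), the contract with no transfers and liquidation at the first default gives $v_j(c)\ge mb/\ba$.

\medskip\noindent\emph{Step 2: upper bound.}
We prove by induction on $j$ that $Y\le f(u_{0-})$ almost surely, for every supersolution $f$ at size $j$ and every stage of size $j$ of an incentive-compatible contract. By Step 1, the induction hypothesis applies to $v_{j-1}$. With \eqref{V}, it gives $y_t\le V_{j-1}(z_t)$ for almost every $t$. For $j=1$ this inequality is immediate.

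Let $w=f+\id$. Let $t_0$ be the first time at which $u_t=c$, which is infinite in (M). On a compact subinterval of $[0,t_0)$, the path $u$ stays in a compact subset of $\mathcal D_j$, on which $w$ is non-decreasing and Lipschitz with some constant $K$. By \eqref{PK}, the function $w(u_t)-K\int_0^t|g|\,ds$ is non-increasing. Hence the singular part of $dw(u_t)$ is non-positive.

We use the chain rule of Serrin and Varberg \cite{SV}: if $w$ is Lipschitz and $u$ has bounded variation, then $(w\circ u)'=w'(u)\dot u$ almost everywhere, for any version of $w'$. Since $df(u_t)-dD_t=dw(u_t)-g\,dt$, the measure
\[
d\big(e^{-A_t}f(u_t)\big)+e^{-A_t}\big[(mb+a_ty_t)\,dt-dD_t\big]
\]
on $[0,t_0)$ has a non-positive singular part, and its density is
\begin{equation}\label{dens}
e^{-A_t}\Big[L_j\big(u_t,f(u_t),f'(u_t);a_t,z_t\big)-\big(1+f'(u_t)\big)\dot D_t-a_t\big(V_{j-1}(z_t)-y_t\big)\Big]\le0 .
\end{equation}
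Thus, for $T<t_0$, the part of \eqref{Y} earned on $[0,T]$ is at most $f(u_{0-})-e^{-A_T}f(u_T)$.

Suppose that $t_0<\infty$. The payoff from $t_0$ onwards is at most $mb/\ba-\Delta D_{t_0}\le f(c)-\Delta D_{t_0}$. Since $w$ is non-decreasing, this is at most $f(u_{0-})$ if $t_0=0$, and at most $\liminf_{T\uparrow t_0}f(u_T)$ otherwise. The claim follows.

Suppose that $t_0=\infty$. We have $f(u)\ge-u-C$ for a constant $C$. Also, $e^{-A_T}u_T$ is at most $Ce^{-A_T}$ plus the conditional expectation of $D_\tau$ on the event that the stage lasts beyond $T$. Both terms tend to $0$. So $\liminf e^{-A_T}f(u_T)\ge0$, and the claim follows again.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Consider problem {\rm(M)} with arbitrary parameters, or problem {\rm(U)} under Assumption \ref{ass:S}. Then $v_j=f_j$ for all $j\le I$, and Contract \ref{contract} attains $v_j(u)$ for every $u\ge e_j$. For a reservation utility $R$, it is optimal when started from $\max\{R,\hat u_I\}$.
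\end{theorem}

\begin{proof}
We argue by induction. Assume (H$_{j-1}$), and assume that rule (iv) of the contract gives $z$ to the bank and $V_{j-1}(z)$ to the investors for every $z\le\gamma_{j-1}$. Theorem \ref{thm:value} and Proposition \ref{prop:HJB} give $v_j\le f_j$.

The path $u$ prescribed by the contract is a bounded solution of \eqref{PK}. Such a solution is unique, so it is the bank's continuation utility. The contract is therefore incentive-compatible by Proposition \ref{prop:IC}. Along this path we have $L_j=0$ and $y_t=V_{j-1}(z_t)$, and transfers are made only where $f_j'=-1$. So equality holds throughout Step 2 above, and the investors receive $f_j(u)$. From $u=c_j$ they receive $mb_j/\ba=f_j(c_j)$. Hence $v_j=f_j$.

If $\ell_j=\infty$, then $V_j=-\id$ and sure liquidation attains it. Otherwise, consider the function equal to $zv_j(\ell_j)/\ell_j$ on $[0,\ell_j]$ and to $v_j$ on $[\ell_j,\infty)$. It is concave, dominates $v_j$ and $-\id$, and is attained by rule (iv). By \eqref{env} it equals $V_j$. In both cases (H$_j$) holds. The last assertion follows because $v_I$ is concave with a maximum at $\hat u_I$.
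\end{proof}

\begin{remark}\label{rem:sharp}
When the $\alpha_j$ are equal and $r>0$, Assumption \ref{ass:S} is the single inequality $s>m/\ba$. It is then sharp for the theorem, up to the case of equality. Indeed, if $s<m/\ba$, then $v_1^U(c_1)\ge mb_1/\ba>sb_1=\tilde v_1(\hat u_1)$.
\end{remark}

\begin{remark}\label{rem:ell}
If $b_j<\ell_j<\infty$, then $v_j'(\ell_j)=v_j(\ell_j)/\ell_j$, and \eqref{HJB} with $(a,z)=(1,0)$ gives $mb_j+\rho_jv_j(\ell_j)\le0$. Hence $\ell_j\le b_j$ whenever $V_j$ is positive somewhere.

In (M), we have $\ell_j=b_j$ whenever $r/\bar\alpha_j<m$. Indeed, $v_j(b_j)+b_j\ge(m-\rho_j)b_j>0$, so $\ell_j$ is finite, and $\rho_jv_j(\ell_j)\ge-\rho_j\Gamma_j>-mb_j$.
\end{remark}

\subsection{Contagion makes the incentive constraint bind}

\begin{theorem}\label{thm:bind}
In the setting of Theorem \ref{thm:main}, suppose that Assumption \ref{ass:C} holds. Then
\begin{equation}\label{key}
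V_j\le V_{j-1}+mb_j,\qquad 1\le j\le I,
\end{equation}
and one can take $z_j(u)=u-b_j$ whenever $a_j(u)=1$. In {\rm(M)}, $v_j=\tilde v_j$.
\end{theorem}

\begin{proof}
We prove \eqref{key} by induction. Write $V=V_{j-1}$. By Theorem \ref{thm:value} and \eqref{env}, it suffices to show that $V+mb_j$ is a supersolution at size $j$. The ratio $\kappa_j:=\rho_j/b_j=r\eps/(jB)$ is non-increasing in $j$, and $b_j\ge b_{j-1}$ by Assumption \ref{ass:C}.

Let $q=V'(u)$. By concavity, $V(z)-qz$ is non-decreasing on $[0,u]$ and is maximal at $z=u$. So \eqref{HJB} for $a=1$ and for $a=\ba$ follows, respectively, from
\begin{align}
(1+\kappa_ju)\,q&\le\frac{V(u)-V(u-b_j)}{b_j}\qquad(u>b_j),\label{P1}\\
(\kappa_ju-\eps)\,q&\le\eps m .\label{P2}
\end{align}
The second inequality is needed only in (U), where $m>1$. If $q\le0$, then \eqref{P1} follows from concavity and \eqref{P2} from $q\ge-1$. This settles the case $j=1$.

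Let $q>0$. Then $\ell_{j-1}\le b_{j-1}$ by Remark \ref{rem:ell}, so $V=v_{j-1}$ on $[b_{j-1},\infty)$. Apply \eqref{HJB} to $v_{j-1}$ with the control $(1,u-b_{j-1})$, and use the induction hypothesis:
\[
(1+\kappa_{j-1}u)\,q\le\frac{V(u)-mb_{j-1}-V_{j-2}(u-b_{j-1})}{b_{j-1}}\le\frac{V(u)-V(u-b_{j-1})}{b_{j-1}} .
\]
This implies \eqref{P1}, because $\kappa_j\le\kappa_{j-1}$, $b_j\ge b_{j-1}$ and $V$ is concave.

For \eqref{P2} we may assume that $\kappa_ju>\eps$. Then $u>c_{j-1}$, since $\kappa_{j-1}c_{j-1}<\eps$. Moreover $q\le v_{j-1}'(u)$, by the form of $V$. Now \eqref{HJB} for $v_{j-1}$ with the control $(\ba,u)$ gives
\[
(\kappa_{j-1}u-\eps)\,v_{j-1}'(u)\le-m+\ba\,\frac{v_{j-1}(u)-V_{j-2}(u)}{b_{j-1}}\le\eps m,
\]
and \eqref{P2} follows. The boundary condition in (U) holds because $V(c_j)+mb_j\ge mb_j-c_j\ge mb_j/\ba$. This proves \eqref{key}.

It remains to choose $z_j(u)$ for $b_j<u<\hat u_j$, where $q:=v_j'(u)\ge0$. By \eqref{HJB} and \eqref{key},
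\[
b_jq\le(\rho_ju+b_j)q\le v_j(u)-mb_j-V(u-b_j)\le V(u)-V(u-b_j)\le b_jV'\big((u-b_j)+\big).
\]
So $V(z)-qz$ is non-decreasing on $[0,u-b_j]$. If some pair $(1,z)$ gives $L_j=0$, then so does $(1,u-b_j)$. In (M), equation \eqref{ODE} therefore reduces to \eqref{lin}.
\end{proof}

\begin{corollary}\label{cor:PP}
Consider {\rm(M)} under Assumptions \ref{ass:C} and \ref{ass:E}. Then $\ell_j=b_j$ and $z_j(u)=u-b_j$.
\begin{itemize}
\item[\rm(i)] If \eqref{PP1} holds strictly at size $j$, then $\gamma_j\ge b_j+b_{j-1}$, and the optimal contract at this size is that of \cite{PP}, whether or not \eqref{PP2} holds.
\item[\rm(ii)] Otherwise $\gamma_j=b_j$: the bank receives a constant fee, and the pool is liquidated at the next default.
\item[\rm(iii)] If $\eps\le2$, then case {\rm(i)} occurs for all $2\le j\le I$.
\end{itemize}
\end{corollary}

\begin{proof}
The first assertion follows from Remark \ref{rem:ell} and Theorem \ref{thm:bind}. On $[b_j,b_j+b_{j-1}]$ the concave function $\sigma_j+\id$ has constant slope $v_{j-1}(b_{j-1})/b_{j-1}+1-\rho_j$. This gives (i) and (ii). The slope is at least $m-\rho_{j-1}-\rho_j$. With $x_i=r/\alpha_i$ we have $x_{j-1}\le x_j$, so for $\eps\le2$
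\[
\rho_{j-1}+\rho_j=\frac{x_{j-1}+x_j}{j}+\frac{x_{j-1}}{j(j-1)}\le\frac32\,\frac{x_{j-1}+x_j}{j}\le\frac32\,\frac r{\bar\alpha_j}\le m-1 .\qedhere
\]
\end{proof}

If \eqref{PP1} is an equality, then $\tilde v_j=\sigma_j$ on $[b_j,b_j+b_{j-1}]$, and the threshold $b_j+b_{j-1}$ of \cite{PP} is optimal as well.

\subsection{Numerical examples}

\begin{example}[Both conditions of \cite{PP} can fail]
Take $I=2$, $\alpha_1=\alpha_2=r/8$, $m=11$ and $\eps=4$. Assumptions \ref{ass:C} and \ref{ass:E} hold, but \eqref{PP1} reads $3\le2$.

Next take $I=4$ and $\alpha_1=\alpha_2=\alpha_3$. By formula \eqref{p} below, the left side of \eqref{PP2} for $j=4$ tends to $p/(1+p)>0.53$ as $\rho_1\to0$ and $m\to\infty$, where $p=2-2e^{-1}-e^{-2}$. Choose $\rho_1$ small, then $\alpha_4<\alpha_3$ so small that $\psi_1(\rho_4)<0.52$, and then $m$ large. Both assumptions hold, and \eqref{PP2} fails.
\end{example}

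\begin{example}[Contagion is needed in Theorem \ref{thm:bind}]
In (M), take $I=2$, $r=1$, $\alpha_1=1/12$, $\alpha_2=1/2$ and $m\ge16$. Then $\rho_2=1$, $b_1=6b_2$, and $V_1$ has slope $s=m-13\ge3$ on $[0,b_1]$. Formula \eqref{p} gives $\tilde v_2'(b_2)=s\log4-1>s$. Since $v_2\ge\tilde v_2$, equation \eqref{ODE} gives $v_2'>s$ near $b_2$. There the only minimizer is $z=0$: a default leads to sure liquidation, and the incentive constraint is slack.
\end{example}

\begin{example}[The parameters of \cite{PP}]
Take $I=30$, $\mu=0.06$, $r=0.02$, $B=0.002$, $\eps=0.25$, and $\alpha_j$ decreasing from $\alpha_1=0.055$ to $\alpha_{30}=0.044$. Then $m=7.5$ and $1+r/\bar\alpha_j<1.46<1.5=m\eps/(1+\eps)$. So Assumption \ref{ass:S} holds, and Theorem \ref{thm:main} solves (U). With one loan left, delivering $c_1\approx0.155\,b_1$ by stochastic liquidation gives the investors about $0.95\,b_1$. Letting the bank shirk gives them $6\,b_1$.
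\end{example}

\begin{example}[Problem (U) may have no solution]\label{ex:none}
Take $I=2$, $r=1$, $\mu=3$, $B=\eps=29$, $\alpha_1=1$ and $\alpha_2=1/6$. Then $m=3$, $b_1=\rho_1=s=1$, $b_2=6$ and $\rho_2=3$. Theorem \ref{thm:when}(ii) below, applied to one loan, gives $V_1(z)=\min\{z,2-z\}$. We claim that for $R\le6$ the investors' value is $v^*=210/121$, and that it is not attained.

At $u=6$, inequality \eqref{HJB} for $v_2$ with the controls $(1,0)$ and $(30,1)$ reads
\[
24v_2'(6)+18-v_2(6)\le0,\qquad -6v_2'(6)+48-30v_2(6)\le0 .
\]
Eliminating $v_2'(6)$ gives $v_2(6)\ge v^*$. Both inequalities become equalities for the value $v^*$ and the slope $q=-82/121$. Put $f(u)=v^*+q(u-6)^+$, with $f'(6)=q$. For this function,
\[
L_2\le\begin{cases}48-30v^*<0&\text{if }u<6,\\ (1+2q)(u-6)&\text{if }u\ge6,\ a=1,\\ 3q(u-6)&\text{if }u\ge6,\ a=30.\end{cases}
\]
Also $f(c_2)>mb_2/\ba$. So $f$ is a supersolution, and $v_2\le f\le v^*$.

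For any incentive-compatible contract, the density \eqref{dens} is strictly negative when $u_t\ne6$. For almost every $t$ with $u_t=6$ we have $g=\dot D_t$. If $\dot D_t>0$, the density is strictly negative because $q>-1$. If $\dot D_t=0$, then $g=0$, which forces $a_t=30$ and $L_2\le48-30v^*<0$. Hence every such contract gives strictly less than $v^*$.
\end{example}

\section{When should the bank always monitor?}\label{sec:when}

Recall that $s=m-1-r/\alpha_1$, which is positive under Assumption \ref{ass:E} when $r>0$.

\begin{theorem}\label{thm:when}
Let $r>0$.
\begin{itemize}
\item[\rm(i)] Suppose that $I\ge3$, that Assumptions \ref{ass:C} and \ref{ass:E} hold, and that \eqref{PP1} holds strictly for $2\le j\le I$. If $(\eps-r/\alpha_1)s<m$, then $v_I^U>v_I^M$ on $[b_I,\infty)$.
\item[\rm(ii)] Suppose that all the $\alpha_j$ are equal and that $s>0$. If $(\eps-r/\alpha_1)s\ge m$, then for all $j$ we have $V_j^U=V_j^M$, and $v_j^U=v_j^M$ on $[b_j,\infty)$.
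\end{itemize}
\end{theorem}

For $\eps\le1$, the condition on \eqref{PP1} holds by Corollary \ref{cor:PP}(iii), and $(\eps-r/\alpha_1)s<m$ because $0<s<m$. So under Assumptions \ref{ass:C} and \ref{ass:E}, with $r>0$, $I\ge3$ and $\eps\le1$, permanent monitoring is never optimal. For independent loans with default rate $\alpha$, in the setting of (i), the contract of \cite{PP} is optimal among all contracts if and only if
\[
\Big(\eps-\frac r\alpha\Big)\Big(\frac{\mu\eps}{B}-1-\frac r\alpha\Big)\ge\frac{\mu\eps}{B}.
\]

Part (ii) rests on the fact that pooling independent loans raises the value per loan.

\begin{lemma}\label{lem:div}
In {\rm(M)}, suppose that the $\alpha_j$ are equal and $s>0$. Then for $j\ge2$ and $x\ge0$,
\[
V_j(\nu x)\ge\nu V_{j-1}(x),\qquad\text{where }\nu=j/(j-1).
\]
\end{lemma}

\begin{proof}
Write $b$ for the common value of the $b_i$. By Remark \ref{rem:ell} and Theorem \ref{thm:bind}, each $V_i$ is linear on $[0,b]$ and equals $\tilde v_i$ on $[b,\infty)$. By concavity of $V_j$, it suffices to treat $x\ge b$.

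The function $\nu V_{j-1}(x)-V_j(\nu x)$ is non-increasing beyond $\gamma_{j-1}$. So it attains its maximum over $[b,\infty)$ at some $x\le\gamma_{j-1}$, where the right derivatives satisfy $V_{j-1}'(x)\le V_j'(\nu x)$. Note that $\rho_j\nu=\rho_{j-1}$. Using \eqref{lin} at size $j-1$ and \eqref{HJB} at size $j$, we get
\begin{align*}
V_{j-1}(x)-V_{j-2}(x-b)&=mb+(\rho_{j-1}x+b)V_{j-1}'(x)\\
&\le mb+(\rho_j\nu x+b)V_j'(\nu x)\le V_j(\nu x)-V_{j-1}(\nu x-b).
\end{align*}
For $j\ge3$, concavity and the induction hypothesis give
\[
V_{j-1}(\nu x-b)\ge\frac{V_{j-1}(x)}{j-1}+\frac{j-2}{j-1}V_{j-1}\Big(\frac{j-1}{j-2}(x-b)\Big)\ge\frac{V_{j-1}(x)}{j-1}+V_{j-2}(x-b).
\]
For $j=2$ we have $x=\gamma_1=b$, and the two outer terms are equal. Combining the two displays gives $V_j(\nu x)\ge\nu V_{j-1}(x)$ at the maximum, and hence everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:when}]
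(i) Run the optimal contract of (M) from any $u\ge b_I$. At each size $j\ge2$ we have $\gamma_j>b_j$, so $z_t=u_t-b_j>0$ for $t>0$. Hence size $2$ is reached with positive probability.

The function $V_2+\id$ has derivative $0$ at $\gamma_2=b_1+b_2$, and $\rho_3>0$. Therefore $\gamma_3-b_3<\gamma_2$, and size $2$ is entered with utility at most $\max\{b_2,\gamma_3-b_3\}<\gamma_2$. It follows that, with positive probability, a default occurs at size $2$ with $0<z_t<b_1$. The investors then receive $sz_t$.

By \eqref{crit}, there is $x_1\in(c_1,b_1)$ such that $\varphi(x)>sx$ on $[x_1,b_1)$. After such a default, put $x=\max\{z_t,x_1\}$, maintain the pool with probability $z_t/x$, and run the waiting contract of Section \ref{sec:one} from $x$. The bank still receives $z_t$, so the modified contract is incentive-compatible by Proposition \ref{prop:IC}. The investors receive $z_t\varphi(x)/x>sz_t$.

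(ii) For $q\ge-1$, let $F_j(q)=\sup_{z\ge0}\{V_j^M(z)-qz\}$. Then $F_0=0$ and $F_1(q)=b(s-q)^+$. Lemma \ref{lem:div} says that $F_j/j$ is non-decreasing in $j$, so
\[
F_j(q)-F_{j-1}(q)\ge b(s-q)^+\qquad(j\ge1).
\]
Assume by induction that $V_{j-1}^U=V_{j-1}^M$. We show that $f=V_j^M$ is a supersolution for (U). The inequalities with $a=1$ hold because $f=v_j^M$ on $[b,\infty)$. Let $u>0$, let $q$ be the right derivative of $f$ at $u$, and let $z\ge0$. Since $f(u)=F_j(q)+qu$,
\[
L_j(u,f(u),q;\ba,z)\le mb+q(\rho_ju-\eps b)-\ba b(s-q)^+ .
\]
If $q\le0$, the right side is at most $b(m-\ba s+q)$, which is negative because $\ba s>m$. If $q>0$, then $u\le\gamma_j\le jb$ and so $\rho_ju\le\rho_1b$. The right side is then at most
\[
b\big[m-(\eps-\rho_1)q-\ba(s-q)^+\big].
\]
As $0<\eps-\rho_1<\ba$, this expression is largest at $q=s$, where it is non-positive by hypothesis. Taking $u=c_j$ and $z=0$, for which $g=0$, we also get $f(c_j)\ge mb/\ba$.

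Theorem \ref{thm:value} now gives $v_j^U\le V_j^M$, and \eqref{env} gives $V_j^U\le V_j^M$. The reverse inequalities $v_j^U\ge v_j^M$ and $V_j^U\ge V_j^M$ are clear.
\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Proposition \ref{prop:HJB}]
We drop the index $j$ and write $V=V_{j-1}$.

\medskip\noindent\emph{Step 1: the function $\tilde v$.}
Put $p=\tilde v'+1$ and $\omega=\sigma'+1$. The function $\omega$ is non-increasing, and is positive exactly below $\gamma$, up to a null set. Equation \eqref{lin} reads $(\rho u+b)p=\tilde v-\sigma$. So $p$ is Lipschitz on $[b,\gamma]$, $p(\gamma)=0$, and $(\rho u+b)p'=(1-\rho)p-\omega$ almost everywhere. Let $X_t(u)$ solve $\dot X=\rho X+b$ with $X_0=u$. Integrating along this flow gives
\begin{equation}\label{p}
p(u)=\int_0^\infty e^{(\rho-1)t}\,\omega^+\big(X_t(u)\big)\,dt,\qquad u\ge b .
\end{equation}
Hence $p$ is non-negative and non-increasing. Thus $\tilde v$ is concave and $C^1$ on $[b,\infty)$, and $\tilde v\ge\sigma$ on $[b,\gamma]$. The last inequality also holds beyond $\gamma$, because $\gamma$ maximizes $\sigma+\id$.

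\medskip\noindent\emph{Step 2: inequality \eqref{HJB} on $[\hat u,\infty)$.}
For $u\ge\gamma$ and $a=1$, we have $L\le\sigma(u)-\tilde v(u)\le0$, since $V+\id$ is non-decreasing. For almost every $u\in(\hat u,\gamma)$, differentiating \eqref{lin} gives
\[
\tilde v'(u)-V'(u-b)=(\rho u+b)\tilde v''(u)+\rho\tilde v'(u)\le0 .
\]
So $z=u-b$ maximizes $L$ among the controls with $a=1$, and the maximum is $0$. By continuity this holds on all of $[\hat u,\gamma]$.

In (U), let $q\in[-1,0]$ be a supergradient of $\tilde v$ on $[b,\infty)$ at $u$. For $0\le z\le\gamma_{j-1}$,
\begin{equation}\label{K}
\tilde v(u)+q(z+b-u)\ge\tilde v(z+b)\ge\sigma(z+b)\ge V(z)+(m-1)b-\rho\Gamma_j>V(z)+\frac{mb}{\ba}.
\end{equation}
The last inequality is Assumption \ref{ass:S}. The inequality between the two outer terms extends to $z>\gamma_{j-1}$, where $V(z)-qz$ is non-increasing. Therefore, for $u\ge\hat u$ and all $z\ge0$,
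\begin{equation}\label{strict}
L\big(u,\tilde v(u),\tilde v'(u);\ba,z\big)<(\rho u+b)\tilde v'(u)\le0 .
\end{equation}
In both problems, $\tilde v$ thus satisfies \eqref{HJB} on $[\hat u,\infty)$. It satisfies \eqref{ODE} on $[\hat u,\gamma]$, with minimizer $(1,u-b)$. In (U), taking $u=\hat u$ and $q=0$ in \eqref{K} also gives
\begin{equation}\label{top}
\tilde v(\hat u)>mb/\ba+\max V .
\end{equation}

\medskip\noindent\emph{Step 3: local existence below $\hat u$.}
The ratio in \eqref{ODE} is affine in $a$ when $z=u-b$, so only $a\in\{1,\ba\}$ matters. For $a=1$ we have $g\ge b$. Writing $z=\xi(u-b)$ with $\xi\in[0,1]$ shows that the minimum over these controls is locally Lipschitz in $(u,v)$, and Lipschitz in $v$ uniformly in $u$. In (M), equation \eqref{ODE} therefore has a unique solution on $[b,\hat u]$.

In (U), put
\[
\zeta(u)=(1+\rho/\ba)(u-c),\qquad \underline\sigma(u)=mb/\ba+V(\zeta(u)),\qquad \mathcal O=\{(u,v):u>c,\ v>\underline\sigma(u)\}.
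\]
Then $g(u,\ba,z)=\ba(\zeta(u)-z)$, and $\zeta(u)>(u-b)^+$ for $u>c$. By \eqref{strict} with $z=\zeta(u)$, the graph of $\tilde v$ over $[\hat u,\infty)$ lies in $\mathcal O$. On $\mathcal O$, the ratio in \eqref{ODE} tends to $+\infty$ as $z\uparrow\zeta(u)$, locally uniformly. So the minimum is attained, and the drift of the minimizers is locally bounded away from zero.

Parametrizing $z$ as before, we see that $\Phi$ is locally Lipschitz on each of $\mathcal O\cap\{u\ge b\}$ and $\mathcal O\cap\{u<b\}$. It has a locally Lipschitz extension from the second set to $u=b$, with $\Phi(b-,v)\ge\Phi(b,v)$. We solve \eqref{ODE} backwards within $\mathcal O$, and obtain a solution $f$ on a maximal interval $(u_0,\hat u]$ with $u_0\ge c$.

\medskip\noindent\emph{Step 4: concavity.}
On each side of $b$, the function $q=f'$ is locally Lipschitz. Let $u\ne b$ be a point where $q$ is differentiable, and let $(a,z)$ be a minimizer at $u$ with $a\in\{1,\ba\}$. We claim that $(a,z)\in\C(x)$ for all $x>u$ close to $u$.

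This is clear unless $(a,z)=(\ba,u-b)$, so we exclude that case. For $u\ge b$, the control $(1,u-b)$ shows that $(f-\tilde v)'\le(f-\tilde v)/(\rho u+b)$. Since $f(\hat u)=\tilde v(\hat u)$, it follows that $f\ge\tilde v\ge\sigma$ to the left of $\hat u$. By Assumption \ref{ass:S}, $\sigma(u)>V(u-b)$ for $u\le\Gamma_j$. Hence $(\ba,u-b)$ gives a strictly larger ratio than $(1,u-b)$, which proves the claim.

The function $x\mapsto L(x,f(x),q(x);a,z)$ therefore vanishes at $u$ and is non-positive just to the right of $u$. Its derivative at $u$ is non-positive, that is,
\begin{equation}\label{qq}
g(u,a,z)\,q'(u)+\rho\,q(u)\le0 .
\end{equation}
If $\hat u>b$, then $q(\hat u)=0$. If $\hat u=b$, there is nothing to solve in (M), and $q(b-)>0$ in (U) by \eqref{top}. Moreover $q(b-)\ge q(b+)$. By \eqref{qq} and Gronwall's lemma, $q\ge0$ to the left of $\hat u$. Then \eqref{qq} shows that $q$ is non-increasing there. So $f$ is concave, with a maximum at $\hat u$. This proves (i) and (ii) in (M).

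\medskip\noindent\emph{Step 5: in {\rm(U)}, the solution reaches $c$.}
Suppose that $u_0>c$. The function $f$ is monotone and bounded below by $\underline\sigma$, so it has a limit $f(u_0)$. By maximality, $f(u_0)=\underline\sigma(u_0)$. By \eqref{top} we have $f(u_0)<f(\hat u)$, so $q_0:=q(u_0+)>0$. The control $(\ba,(u-b)^+)$ shows that $q_0$ is finite.

For $u>u_0$ close to $u_0$, the control $(\ba,\zeta(u_0))$ belongs to $\C(u)$ and has positive drift. Hence
\[
q(u)\le\frac{f(u)-\underline\sigma(u_0)}{\zeta(u)-\zeta(u_0)}=\frac1{1+\rho/\ba}\,\frac{f(u)-f(u_0)}{u-u_0}.
\]
Letting $u\downarrow u_0$ gives $q_0\le q_0/(1+\rho/\ba)$, which is impossible because $\rho>0$. So $u_0=c$.

Define $f(c)=f(c+)$, which is at least $\underline\sigma(c)=mb/\ba$. If the inequality were strict, \eqref{ODE} would give $q(u)\ge\delta/(u-c)$ near $c$, for some $\delta>0$. This contradicts the boundedness of $f$. Hence $f(c)=mb/\ba$.

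\medskip\noindent\emph{Step 6: in {\rm(U)}, the controls with non-positive drift.}
For $c<u<\hat u$, equation \eqref{ODE} gives \eqref{HJB} for all controls with $g>0$. The others have the form $(\ba,\zeta(x))$ with $x\ge u$. Since $q(u)\ge0$, $\zeta(x)-\zeta(u)\ge x-u$ and $f$ is concave,
\[
\frac1{\ba}L\big(u,f(u),q(u);\ba,\zeta(x)\big)=\underline\sigma(x)-f(u)-q(u)\big(\zeta(x)-\zeta(u)\big)\le\underline\sigma(x)-f(x)<0 .
\]
This completes the proof of (i) and (ii).

\medskip\noindent\emph{Step 7: the minimizer.}
Below $\hat u$, choose the lexicographically smallest minimizer with $a\in\{1,\ba\}$. This is a Borel selection, and its drift is locally bounded away from zero by Step 3. If $a=1$, then $z\le\gamma-b\le\gamma_{j-1}$. If $a=\ba$, then $z>u-b$ by Step 4. If we had $z>\gamma_{j-1}$, a small decrease of $z$ would be admissible and would make $L$ positive, because $V'=-1$ there and $q\ge0$. This contradicts \eqref{HJB}, and (iii) follows.
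\end{proof}

\end{document}
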